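# Kamp's theorem by solving inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained and effective proof that Until and Since are expressively complete for first-order logic over Dedekind complete chains. We add functions for the next and previous occurrence of a temporal formula. These functions can be moved from one side of an inequality to the other. A quantifier can therefore be eliminated as for linear inequalities: solve for the variable, then compare its lower and upper bounds. The complementation lemma at the centre of Rabinovich's proof is not needed.

## 1. The theorem

A *chain* is a linear order with unary predicates. It is *Dedekind complete* if every nonempty set bounded below has an infimum and every nonempty set bounded above has a supremum. We write $(u,v)=\{w:u<w<v\}$, so $(u,v)$ is empty when $u\ge v$.

*First-order formulas* use $<$, $=$ and the predicates. *Temporal formulas* are built from the predicates and $\top$ by Boolean connectives and the strict modalities $\mathsf U$ and $\mathsf S$. Writing $A(u)$ for "$A$ holds at $u$", their meaning is:

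- $(A\,\mathsf U\,B)(u)$ iff there is $v>u$ such that $B(v)$ and $A$ holds throughout $(u,v)$;
- $(A\,\mathsf S\,B)(u)$ iff there is $v<u$ such that $B(v)$ and $A$ holds throughout $(v,u)$.

These clauses translate every temporal formula into a first-order formula that is equivalent to it over all chains. The substance of Kamp's theorem is the converse.

**Theorem (Kamp [7]).** *From every first-order formula $\varphi(x)$ with one free variable one can compute a temporal formula $A$ such that $\varphi(x)\Leftrightarrow A(x)$ at every point of every Dedekind complete chain.*

### Previous proofs

Kamp's proof takes over a hundred pages. Gabbay, Pnueli, Shelah and Stavi [5] outlined a proof for $\mathbb N$. The full theorem was later proved by separation (Gabbay, Hodkinson and Reynolds [4]) and by games (Hodkinson [6]).

To my knowledge, the simplest previous proof of the full theorem is that of Rabinovich [9], who extended his method to Stavi's theorem in [10]. It uses an existential normal form that describes a sequence of points and the intervals between them. Existential quantification is then easy, and the work lies in proving closure under negation.

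There are also simple proofs restricted to discrete time, such as Wilke's [13] and the recent proof for finite words by ten Cate and Gastin [2, §2]. The latter also rests on complementing interval descriptions.

### What is new

The contribution is a proof of the full theorem in which no interval description is ever complemented. Our normal forms are quantifier-free, so they are closed under negation by definition.

Two elementary identities about infima (Lemma 1) do two jobs. They show that quantifier-free formulas in one variable are temporal (Lemma 2), and they let us solve any comparison for a chosen variable (Lemma 3). That variable is then easy to eliminate (Lemma 4).

Section 2 is the entire proof and uses no outside result. Section 3 compares it with [9] and credits the ingredients that come from earlier work.

## 2. The proof

From now on, "equivalent" means equivalent over all Dedekind complete chains, and $A,B$ denote temporal formulas. Put

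$$\mathsf FA=\top\,\mathsf U\,A,\qquad \mathsf PA=\top\,\mathsf S\,A,\qquad \mathsf KA=\neg\big((\neg A)\,\mathsf U\,\top\big).$$

Thus $\mathsf FA$ and $\mathsf PA$ say that $A$ occurs later and earlier, respectively. The formula $\mathsf KA$ holds at $v$ iff $A$ occurs in $(v,w)$ for every $w>v$. Write $N_A(u,v)$ for "no point of $(u,v)$ satisfies $A$".

For each $A$, define two total functions, *next* and *previous*:

$$n_A(u)=\inf\{w>u:A(w)\},\qquad p_A(u)=\sup\{w<u:A(w)\}.$$

In either case the value is defined to be $u$ if the set is empty. This definition is our only use of Dedekind completeness.

Reversing the order exchanges $\mathsf U,\mathsf F,n$ with $\mathsf S,\mathsf P,p$. So every statement below has a *mirror image*, with the same proof.

**Lemma 1.** *For all points $u,v$,*

$$\neg N_A(u,v)\iff \mathsf FA(u)\wedge n_A(u)<v\iff \mathsf PA(v)\wedge u<p_A(v). \tag{1}$$

*If $\mathsf FA(u)$ holds, then*

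$$n_A(u)=v\iff N_A(u,v)\wedge\big[(u<v\wedge A(v))\vee(u\le v\wedge \mathsf KA(v))\big]. \tag{2}$$

*Proof.* Let $W=\{w>u:A(w)\}$. This set has an element below $v$ iff it is nonempty and $\inf W<v$. That observation and its mirror image give (1).

For (2), note that $N_A(u,v)$ says that $v$ is a lower bound of $W$. A lower bound $v$ is the greatest one iff either $v\in W$ or $W$ meets $(v,w)$ for every $w>v$. The first alternative says $u<v\wedge A(v)$. The second says $u\le v\wedge\mathsf KA(v)$, since $v<u$ is excluded by taking $w=u$. ∎

A *term* is a variable with finitely many function symbols $n_A,p_A$ applied to it, such as $n_A(p_B(y))$. Each term contains exactly one variable. A *quantifier-free formula* is a Boolean combination of *atoms*

$$A(s),\qquad s<t,\qquad s=t,$$

where $s,t$ are terms and $A$ is any temporal formula.

Such a formula can always be made *positive*, that is, built from atoms by $\wedge$ and $\vee$ alone. To do so, push negations down to the atoms, use trichotomy for negated comparisons, and read $\neg(A(s))$ as the atom $(\neg A)(s)$.

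**Lemma 2 (one variable).** *A quantifier-free formula whose only variable is $x$ is equivalent to $A(x)$ for some temporal formula $A$.*

*Proof.* Call the formulas $u<v$, $u=v$, $A(u)$ and $N_A(u,v)$ *basic* when $u,v$ are variables. The equation $n_A(u)=v$ is equivalent to a positive combination of basic formulas: either $(\neg\mathsf FA)(u)$ and $u=v$, or $\mathsf FA(u)$ and the right side of (2). By symmetry, $p_A(u)=v$ is also equivalent to such a combination.

Make the given formula positive. Remove its function symbols, innermost first, by the rule

$$\theta(f(u))\iff\exists v\,\big(f(u)=v\wedge\theta(v)\big)\qquad(v\text{ a fresh variable}),$$

each time rewriting $f(u)=v$ as just described. The result is $\exists\bar v\,\psi$, where $\psi$ is a positive combination of basic formulas.

Put $\psi$ in disjunctive normal form. Split each disjunct according to the finitely many orderings of $x,\bar v$, with ties allowed, and merge tied variables. We obtain a disjunction of statements of the form

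> there are points $x_{-l}<\dots<x_0<\dots<x_m$, with $x_0=x$, that satisfy a given conjunction of basic formulas.

In such a conjunction, each comparison is now simply true or false. The formula $N_A(x_i,x_j)$ is true if $i\ge j$. Otherwise it requires $\neg A$ at each $x_k$ with $i<k<j$ and throughout each $(x_k,x_{k+1})$ with $i\le k<j$.

So the conjunction just prescribes a temporal formula $A_i$ at each $x_i$ and, for $i\ne0$, a temporal formula $B_i$ throughout the open interval between $x_i$ and its neighbour in the direction of $x_0$. The statement is therefore expressed at $x$ by

$$\begin{aligned}
A_0\ &\wedge\ \Big(B_1\,\mathsf U\,\big(A_1\wedge(B_2\,\mathsf U\,(A_2\wedge\cdots(B_m\,\mathsf U\,A_m)\cdots))\big)\Big)\\
&\wedge\ \Big(B_{-1}\,\mathsf S\,\big(A_{-1}\wedge(B_{-2}\,\mathsf S\,(A_{-2}\wedge\cdots(B_{-l}\,\mathsf S\,A_{-l})\cdots))\big)\Big).
\end{aligned}$$

The $\mathsf U$ part is omitted if $m=0$, and the $\mathsf S$ part if $l=0$. ∎

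A quantifier-free formula is *solved for $y$* if each of its atoms that contains $y$ has one of the forms

$$A(y),\qquad y<t,\qquad y=t,\qquad t<y,$$

where $t$ does not contain $y$.

**Lemma 3 (solving).** *Every quantifier-free formula is equivalent to one that is solved for $y$ and has no new variables.*

*Proof.* Lemma 2 handles the atoms whose only variable is $y$. It remains to treat $s<t$, $s=t$ and $t<s$, where $s$ contains $y$ and $t$ does not. We use induction on the number of function symbols in $s$, for all $t$ at once.

If $s$ is $y$, there is nothing to do. Otherwise, by symmetry, let $s$ be $n_A(r)$. The atom $\mathsf FA(r)$ has $y$ as its only variable, so it is already handled and we may split into cases on it. Where it fails, $s$ equals $r$ and the induction hypothesis applies. Where it holds, (1) and (2) give

$$\begin{aligned}
s<t&\iff \mathsf PA(t)\wedge r<p_A(t),\\
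s=t&\iff \neg(s<t)\wedge\big[(r<t\wedge A(t))\vee(r\le t\wedge\mathsf KA(t))\big],\\
t<s&\iff \neg(s<t)\wedge\neg(s=t).
\end{aligned}$$

Substitute each line into the later ones. On the right, $y$ then occurs only in comparisons between the shorter term $r$ and terms without $y$. The induction hypothesis applies to these. ∎

**Lemma 4 (eliminating).** *Let $\psi$ be quantifier-free and let $x,y$ be distinct variables. Then $\exists y\,\psi$ is equivalent to a quantifier-free formula whose variables are among $x$ and the free variables of $\exists y\,\psi$.*

*Proof.* Solve $\psi$ for $y$ and make it positive, which keeps it solved. Conjoin the valid formula $y<x\vee y=x\vee x<y$ and pass to disjunctive normal form. Distribute $\exists y$ over the disjuncts, and move the atoms without $y$ outside the quantifier.

If a remaining conjunction contains an equation $y=t$, substitute $t$ for $y$ and drop the quantifier. Otherwise, merge its temporal atoms into one, taking $\top(y)$ if there are none. This leaves

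$$\exists y\,\Big(A(y)\wedge\bigwedge_i s_i<y\wedge\bigwedge_j y<t_j\Big),$$

where the bounds $s_i,t_j$ do not contain $y$. There is at least one bound, namely $x$. This formula is equivalent to

$$\bigwedge_i\mathsf FA(s_i)\ \wedge\ \bigwedge_j\mathsf PA(t_j)\ \wedge\ \bigwedge_{i,j}n_A(s_i)<t_j. \tag{3}$$

Indeed, a witness $y$ gives (3) by (1). Conversely, suppose (3) holds. If there are bounds of both kinds, (1) gives a witness between the largest $s_i$ and the least $t_j$. If there are bounds of only one kind, a witness is given by $\mathsf FA$ at the largest $s_i$ or by $\mathsf PA$ at the least $t_j$. ∎

**Proof of the theorem.** Rename the bound variables of $\varphi(x)$ so that none is $x$, and write $\forall$ as $\neg\exists\neg$. Eliminate the quantifiers by Lemma 4, innermost first. The result is a quantifier-free formula whose only variable is $x$, and Lemma 2 turns it into a temporal formula. Every step is an explicit rewriting that does not depend on the chain. ∎

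## 3. Discussion

### An example

The statement "between $x$ and $z$ there is a $B$ followed by a $C$" is

$$\exists y\,\big(x<y\wedge B(y)\wedge\exists w\,(y<w<z\wedge C(w))\big).$$

We omit redundant conjuncts. Eliminating $w$ turns the inner formula into $\mathsf FC(y)\wedge n_C(y)<z$. Solving for $y$ turns this into $\mathsf PC(z)\wedge y<p_C(z)$. Eliminating $y$ gives

$$\mathsf FB(x)\wedge\mathsf PC(z)\wedge n_B(x)<p_C(z).$$

This formula is quantifier-free, and hence so is its negation.

### Comparison with Rabinovich's proof

Both proofs contain the easy step of ordering existential witnesses and reading off nested Until and Since formulas. It is the second half of our Lemma 2, and Lemma 3.2 with Proposition 3.5 in [9].

The difference lies in the hard step, closure under negation, which occupies Section 5 of [9]. After a reduction to bounded intervals, that section needs three inductive arguments:

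1. an induction that negates subsequence patterns (Lemma 5.3);
2. an induction that reduces patterns with one free end to subsequence patterns (Corollary 5.4);
3. a three-way case analysis for general patterns (Lemma 5.1), whose last case is a further induction with two families of split patterns and five subclaims.

Here these are replaced by the three displayed lines in Lemma 3 and by formula (3). The saving comes from naming witnesses by total functions. A formula and its negation then refer to the same points, so one never has to show that every choice of witnesses fails.

Closure under negation becomes a consequence. Lemma 4 allows any number of free variables, and so does the removal of function symbols in Lemma 2. Hence every first-order formula is equivalent to an existentially quantified positive combination of basic formulas. Ordering the variables gives the normal form of [9, Proposition 4.3].

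### Sources of the ingredients

- Treating temporal formulas as unary predicates, and translating ordered witnesses into nested modalities, come from [5, 9]. Identity (2) is essentially the formula $\mathit{INF}$ in the proof of [9, Lemma 5.3].
- Pairing lower with upper bounds is the classical Fourier–Motzkin step. Fortin [3] uses a related interval argument to translate first-order logic over linear orders into star-free propositional dynamic logic.
- Over words, compositions of next- and previous-occurrence functions are known as rankers [12]. Versions indexed by formulas appear in [8].
- Quantifier elimination for coloured linear orders is known in other languages. Simon [11, Proposition 4.1] names all definable unary predicates and monotone relations. Acosta López [1, §3] gives a more explicit version, with cut-valued functions attached to definable colours. Kamp's theorem requires the unary predicates to stay *temporal* throughout the elimination, which is what the use of Lemma 2 inside Lemma 3 achieves.

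## References

1. J. P. Acosta López. *Closed bounded sets in 1-h-minimal valued fields.* arXiv:2406.09249, 2024.
2. B. ten Cate and P. Gastin. *Kamp theorems for semiring-weighted LTL.* arXiv:2612.07264, 2026.
3. M. Fortin. *FO = FO³ for linear orders with monotone binary relations.* ICALP 2019. arXiv:1904.00189.
4. D. Gabbay, I. Hodkinson and M. Reynolds. *Temporal Logic: Mathematical Foundations and Computational Aspects*, vol. 1. Oxford University Press, 1994.
5. D. Gabbay, A. Pnueli, S. Shelah and J. Stavi. *On the temporal analysis of fairness.* POPL 1980.
6. I. Hodkinson. *Expressive completeness of Until and Since over Dedekind complete linear time.* In *Modal Logic and Process Algebra*, CSLI, 1995.
7. H. Kamp. *Tense Logic and the Theory of Linear Order.* PhD thesis, UCLA, 1968.
8. K. Lodaya and P. K. Pandya. *Deterministic temporal logics and interval constraints.* arXiv:1703.02193, 2017.
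9. A. Rabinovich. *A proof of Kamp's theorem.* Logical Methods in Computer Science 10(1:14), 2014.
10. A. Rabinovich. *A proof of Stavi's theorem.* Logical Methods in Computer Science 14(1:20), 2018.
11. P. Simon. *On dp-minimal ordered structures.* Journal of Symbolic Logic 76, 2011. arXiv:0909.4242.
12. P. Weis and N. Immerman. *Structure theorem and strict alternation hierarchy for FO² on words.* Logical Methods in Computer Science 5(3), 2009.
13. T. Wilke. *Classifying discrete temporal properties.* STACS 1999.
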